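\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\boldsymbol{\beta}}

\begin{document}

\title{Lower Bounds for the Radiation of Point Charges\\ in Even and Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radiation of a point charge with proper acceleration $\kappa$ is studied in Minkowski space-time of dimension $D\geq4$. For every even $D$ the electromagnetic power is shown to be at least a constant times $\kappa^{D-2}$, and the best constant is found, both in the rest frame and among all inertial frames. For every odd $D$ such a bound fails at a given instant but holds for the total energy, and the flux can vanish at an instant only if the whole past motion was uniform. Lower bounds for scalar charges are also obtained.
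\end{abstract}

\section{Introduction}

G\"urses and Sar{\i}o\u{g}lu \cite{gs} have generated the Li\'enard-Wiechert potentials of scalar and electric charges in all even dimensions from a recursion relation, based on the Green functions discussed in \cite{gal,kaz}. They wrote the energy flux as the integral of a square, which fixes its sign, and evaluated it for $D=4,6,8$. Their claim that only straight lines give no radiation was checked in these three cases. Kosyakov had treated $D=6$ earlier \cite{kos1}, and later gave a compact integral for the radiated momentum in any even dimension \cite{kos2}. Mironov and Morozov \cite{mm} carried the evaluation to $D=10$ and suggested that a formula for general $D$ may exist. Odd dimensions, which were left out of \cite{gs}, have since been studied in \cite{sp,gk1,gk2,chu,khl}. There the wave-zone field is an integral over the past of the charge, and tails have been exhibited for particular motions.

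These works show how to compute the radiation from a given curve. Our question is how small this radiation can be. For $D>4$ the amplitude involves derivatives of the acceleration, or its history, and these can be adjusted to cancel part of it. For a unit electric charge, in the normalization of \cite{gs}, we prove that in every even dimension $D=2m+2$ the flux in the rest frame satisfies
\begin{equation}
N_e\ \geq\ C_D\,\kappa^{D-2},\qquad
C_D=\frac{4\pi^m\,(3m-1)!\,[(2m-1)!!]^2}{(4m-3)!!\,(4m-1)!!},
\label{main}
\end{equation}
and that the power in any inertial frame is at least $\frac{3m}{4m-1}C_D\kappa^{D-2}$. Neither constant can be improved. For $D=4,6,8$ the bound (\ref{main}) can be read off from the formulas of \cite{gs}. To our knowledge the general bounds are new, as are our results for odd $D$.

In Section 2 we express the radiation amplitude in the rest frame of the charge, and obtain a closed formula for the radiated momentum in all even dimensions. Section 3 contains the bounds for scalar charges. In Section 4 we prove (\ref{main}), find the motions which give equality, and list the constants for $D=4,6,8,10$. Both sections end with the results for odd $D$. Appendix A collects the estimates on the sphere. Appendices B and C contain the proofs for odd dimensions.

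\section{Curves and Amplitudes in $D$-Dimensional Minkowski Space}

Let $z^\mu(\tau)$ be a smooth time-like curve $C$ with proper time $\tau$ and first curvature $\kappa=(\ddot z\cdot\ddot z)^{1/2}$. The signature is $(-,+,\cdots,+)$, and $m=(D-2)/2\geq1$ is an integer or a half-integer. The source $S(\tau)$ is either a smooth scalar charge $c(\tau)$ or the velocity $\dot z^\mu$. When $D$ is odd we assume that $\dot z^\mu$ and $c$ stay bounded as $\tau\to-\infty$.

Let $\chi^a(x)=x_+^a/\Gamma(a+1)$, continued analytically in $a$. This distribution is homogeneous of degree $a$, with $(\chi^a)'=\chi^{a-1}$ and $\chi^{-1}=\delta$. Up to a constant factor, the retarded potential at a point $X$ is
\[
\Psi(X)=\int S\;\theta(X^0-z^0)\,\chi^{-m}(-\Phi)\,d\tau,\qquad \Phi=\tfrac12(X-z)^2 .
\]
For even $D$ this is the normalization of \cite{gs}. Put $X=z(\tau_0)+R\lambda$ with $\lambda$ future null, and $Z=z(\tau_0)-z(\tau)$. Homogeneity gives
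\[
\partial_\mu\Psi=-R^{-m}\int S\,\Big(\lambda_\mu+\frac{Z_\mu}{R}\Big)\,
\chi^{-m-1}\Big(-\lambda\cdot Z-\frac{Z^2}{2R}\Big)\,d\tau ,
\]
where only the retarded branch is kept. The contribution of a neighbourhood of $\tau_0$ is smooth in $1/R$. In the far past the integrand is $O((\tau_0-\tau)^{-m-1})$, uniformly for $R\geq1$. Hence $R^m\partial_\mu\Psi\to-\lambda_\mu\xi$ as $R\to\infty$, where
\begin{equation}
\xi=\int S\,\chi^{-m-1}(-\lambda\cdot Z)\,d\tau=\partial_s^m f,\qquad
s=-\lambda\cdot z,\qquad f=S\,\frac{d\tau}{ds}.
\label{xi}
\end{equation}
For even $D$ this is the amplitude of \cite{gs}, up to a sign. For odd $D$, $\partial_s^m$ is a fractional derivative and (\ref{xi}) is the known wave-zone integral; see \cite{sp,gk1,gk2}. In the vector case $\lambda\cdot\xi=0$, since $\lambda\cdot f=-1$ is constant. Thus $\xi^2\geq0$, with equality only if $\xi^\mu$ is proportional to $\lambda^\mu$.

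In the rest frame at $\tau_0$ we take $\lambda=(1,\bn)$ with $\bn\in S^{2m}$. The momentum radiated per unit proper time is $\dot P^\mu=\int\lambda^\mu\xi^2d\Omega$, as in \cite{kos2,mm,gk2}. An observer with velocity $U=\gamma(1,-\bb)$ assigns to it the energy $dE=-U\cdot\dot P\,d\tau$, emitted during the time $dt_U=\gamma\,d\tau$. We shall bound
\begin{equation}
N=\int\xi^2\,d\Omega,\qquad W=\frac{dE}{dt_U}=\int(1+\bb\cdot\bn)\,\xi^2\,d\Omega .
\label{NW}
\end{equation}
The first of these is the flux of \cite{gs}, with $\epsilon_1=-1$.

In the same frame write $C$ as $(t,\bx(t))$, with $\bx(0)=\bx'(0)=0$ and $\bx''(0)=\ba$, so that $|\ba|=\kappa$. Let $J=S\,d\tau/dt$. For an integer $j\geq1$ we have, at $\tau_0$,
\begin{equation}
\partial_s^jf=\int J\,\delta^{(j)}(\bn\cdot\bx-t)\,dt
=\sum_{l=0}^{j}\frac1{l!}\,\partial_t^{\,j+l}\big[J\,(\bn\cdot\bx)^l\big]_{t=0}.
\label{poly}
\end{equation}
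This is Lagrange's classical expansion. To verify it, regard the integral as a function of $\bn$ in the unit ball. Its derivatives of order $j+1$ vanish, because a product of $j+1$ components of $\bx$ is $O(t^{2j+2})$ while $\delta$ carries only $2j+1$ derivatives. The function therefore equals its Taylor polynomial, which is the sum in (\ref{poly}).

For even $D$ the angular integrals can now be done once and for all. We have $\int e^{\bn\cdot\mathbf y}d\Omega=\sum_j\omega_j|\mathbf y|^{2j}$, where $\omega_j=2\pi^{m+1/2}/[4^jj!\,\Gamma(m+j+\frac12)]$. Using this identity and its gradient, we get from (\ref{poly})
\begin{equation}
(N,\dot{\mathbf P})=\sum_{j=0}^m\omega_j\,\partial_1^m\partial_2^m
\big(|\mathbf y|^{2j},\,2j|\mathbf y|^{2j-2}\mathbf y\big)\,J(t_1)\cdot J(t_2)\Big|_{t_1=t_2=0}.
\label{closed}
\end{equation}
Here $\mathbf y=\partial_1\bx(t_1)+\partial_2\bx(t_2)$, with $\partial_i=\partial/\partial t_i$ treated as a commuting symbol. After expansion all the $\partial_i$ are placed on the left and act on the whole product. The formula holds for tensor sources of any rank, so it is a general expression of the kind suggested in \cite{mm}, written in rest frame variables. For example, $m=1$ and $J=(1,\bx')$ give $N=4\pi\kappa^2-\frac{4\pi}3\kappa^2=\frac{8\pi}3\kappa^2$.

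\section{Massless Scalar Field}

Let $D$ be even. By (\ref{poly}), $\xi$ is a polynomial of degree at most $m$ in $\bn$, and its part of degree $m$ is
\begin{equation}
(2m-1)!!\,c\,(\bn\cdot\ba)^m .
\label{top}
\end{equation}
No derivative of $\ba$ or $c$ appears here. Polynomials of lower degree are orthogonal to the space $H_m$ of spherical harmonics of degree $m$. The component of $\xi$ in $H_m$ is therefore $cY$, where $Y$ is the projection of $(2m-1)!!(\bn\cdot\ba)^m$ on $H_m$. In Appendix A we find that its norm in $L^2(S^{2m})$ is given by
\begin{equation}
\|Y\|^2=K_D\,\kappa^{2m},\qquad
K_D=\frac{4\pi^m\,m\,(3m-2)!\,[(2m-1)!!]^2}{(4m-3)!!\,(4m-1)!!}.
\label{K}
\end{equation}
It follows that \emph{for all even $D\geq4$, all curves and all observers,}
\begin{equation}
N_\phi\geq K_D\,c^2\kappa^{D-2},\qquad
W_\phi\geq\frac{3m-1}{4m-1}\,K_D\,c^2\kappa^{D-2}.
\label{sb}
\end{equation}
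The first inequality is Bessel's. For the second, $W_\phi$ is affine in $\bb$, so it suffices to take $|\bb|=1$ and apply (\ref{lem}) of Appendix A. The first few constants are
\[
K_4=\frac{4\pi}3,\qquad K_6=\frac{192\pi^2}{175},\qquad
K_8=\frac{320\pi^3}{231},\qquad K_{10}=\frac{143360\pi^4}{61347}.
\]

If the charge may depend on time, as in \cite{gs}, both bounds are best possible. To see this, take $\bx=\frac12\kappa t^2\be$ near $t=0$, with $\be$ a unit vector, and put $u=\bn\cdot\be$. Let $J_i$ be the Taylor coefficients of $J$. Then
\[
\xi=\sum_{l=0}^m\frac{(m+l)!}{l!}\Big(\frac\kappa2\Big)^lJ_{m-l}\,u^l ,
\]
which can be any polynomial in $u$ with leading term (\ref{top}). Choosing a multiple of the Jacobi polynomial $P_m^{(m-1,m-1)}$ gives equality in the first bound. Choosing a multiple of $P_m^{(m-1,m)}$ gives equality in the second in the limit $\bb\to\be$, by (\ref{ratio}).

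Now let $D\geq5$ be odd. We say that $C$ has a \emph{mean initial velocity} if $\bx(t)/t$ has a limit as $t\to-\infty$. This includes asymptotically uniform motions and bounded orbits. We have the following two results.

\emph{If $C$ has a mean initial velocity, $c$ has no zeros, and $N_\phi(\tau_0)=0$ at a single instant $\tau_0$, then $C$ is straight for all $\tau\leq\tau_0$.}

\emph{There is a constant $G_D>0$, depending only on $D$, such that for constant $c$ and for every curve which is straight outside a finite interval, the total energy radiated in any inertial frame obeys}
\begin{equation}
E_\phi\geq G_D\,c^2\int\kappa^{D-2}\,dt_U .
\label{sint}
\end{equation}
They are proved in Appendices B and C respectively, together with their electromagnetic counterparts.

\section{Electromagnetic Field}

Here $J=(1,\bx')$. Since $\xi^0=\bn\cdot\boldsymbol\xi$, we have $\xi^2=\sum_{i<j}B_{ij}^2$, where $B=\bn\wedge\boldsymbol\xi$. Let $D$ be even. By (\ref{poly}),
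\begin{equation}
B=\sum_{l=0}^{m-1}\frac1{l!}\,\partial_t^{\,m+l}\big[(\bn\cdot\bx)^l\,\bn\wedge\bx'\big]_{t=0},
\label{B}
\end{equation}
the term $l=m$ being zero. Each $B_{ij}$ is thus a polynomial of degree at most $m$. With the rotation generators $L_{ij}=n_i\partial_j-n_j\partial_i$, its part of degree $m$ is
\begin{equation}
(2m-1)!!\,(\bn\cdot\ba)^{m-1}(n_ia_j-n_ja_i)=\frac{(2m-1)!!}{m}\,L_{ij}(\bn\cdot\ba)^m .
\label{topB}
\end{equation}
Rotations commute with the projection on $H_m$, so the component of $B_{ij}$ in $H_m$ is $L_{ij}Y/m$. On $H_m$ the Casimir operator $-\sum_{i<j}L_{ij}^2$ has the value $\Lambda=m(3m-1)$. Hence $N_e\geq\Lambda\|Y\|^2/m^2$. Since $\Lambda K_D/m^2$ is the constant $C_D$ of (\ref{main}), we have proved the first half of our main result: \emph{for all even $D\geq4$, all curves and all observers,}
\begin{equation}
N_e\geq C_D\,\kappa^{D-2},\qquad
W_e\geq\frac{3m}{4m-1}\,C_D\,\kappa^{D-2}.
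\label{eb}
\end{equation}
For the second half, if $m=1$ then $\xi^2$ is even in $\bn$ and $W_e=N_e$. If $m\geq2$ it is again enough to take $|\bb|=1$. Applying (\ref{lem}) to each $B_{ij}$, and then (\ref{Q}), we get
\[
W_e\geq\frac{(3m-1)\Lambda\|Y\|^2+Q(Y)}{m^2(4m-1)}\geq\frac{3m}{4m-1}\,\frac{\Lambda\|Y\|^2}{m^2},
\]
which completes the proof. In particular, in any even dimension the flux vanishes on an interval only if $C$ is straight there. The constants are as follows:
\[
\begin{array}{c|cccc}
D&4&6&8&10\\ \hline
\rule{0pt}{22pt}C_D&\dfrac{8\pi}3&\dfrac{96\pi^2}{35}&\dfrac{2560\pi^3}{693}&\dfrac{35840\pi^4}{5577}\\[10pt]
3m/(4m-1)&1&6/7&9/11&4/5
\end{array}
\]

\emph{Both constants in (\ref{eb}) are best possible.} Consider a rectilinear motion $\bx=x(t)\be$, with Taylor coefficients $x_r$ and $x_2=\kappa/2>0$. Then $B=p(u)\,\bn\wedge\be$, where $u=\bn\cdot\be$ and
\[
p(u)=\sum_{L=1}^m\frac{u^{L-1}}{L!}\,\partial_t^{\,m+L}\big[x^L\big]_{t=0},\qquad
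N_e=\frac{2\pi^m}{(m-1)!}\int_{-1}^1p^2\,(1-u^2)^m\,du .
\]
For $L<m$ the coefficient of $u^{L-1}$ is a nonzero multiple of $x_2^{L-1}x_{m+2-L}$, plus terms in the earlier $x_r$. Choosing $x_3,\ldots,x_{m+1}$ in turn, we can make $p$ any polynomial of degree $m-1$ with leading coefficient $(2m-1)!!\kappa^m$. By (\ref{h}), a multiple of $P_{m-1}^{(m,m)}$ gives $N_e=C_D\kappa^{2m}$. By (\ref{ratio}), a multiple of $P_{m-1}^{(m,m+1)}$ gives equality in the second bound in the limit $\bb\to\be$.

As an example let $D=8$. Equality in the first bound needs $p=15\kappa^3(u^2-\frac19)$, that is, $x'''=0$ and $x''''=-\frac53\kappa^3$. Since $x''''=\ddot\kappa-3\kappa^3$, this means $\dot\kappa=0$ and $\ddot\kappa=\frac43\kappa^3$. These are exactly the values which minimize the expression for $N_e^{(8)}$ in \cite{gs}, and the minimum of that expression is $C_8\kappa^6$.

\emph{For given $\ba\neq0$, the rectilinear choice just found is the only choice of the derivatives of $\bx$ up to order $m+1$ for which $N_e=C_D\kappa^{D-2}$.} Indeed, equality forces $B_{ij}=L_{ij}Y/m$ on the sphere, so any two minimizers have the same $B$. Suppose their Taylor coefficients first differ at order $r$, $3\leq r\leq m+1$, by a vector $\bw\neq0$. Put $l=m+1-r$. By (\ref{B}), the difference of the two polynomials $B$ has a part of highest degree proportional to
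\[
r\,(\bn\cdot\ba)^l\,\bn\wedge\bw+2l\,(\bn\cdot\ba)^{l-1}(\bn\cdot\bw)\,\bn\wedge\ba .
\]
A polynomial vanishing on the sphere is a multiple of $|\bn|^2-1$, so this expression must be divisible by $|\bn|^2$. For $l=0$ that is impossible. For $l\geq1$ the quadratic $r(\bn\cdot\ba)\bn\wedge\bw+2l(\bn\cdot\bw)\bn\wedge\ba$ must be a constant times $|\bn|^2$. It vanishes when $\bn$ is orthogonal to $\ba$ and $\bw$, so it is identically zero. Taking $\bn=\ba$ shows that $\bw$ is parallel to $\ba$, and then $(r+2l)\bw=0$, a contradiction.

For odd $D\geq5$ we have three results.

i) \emph{If $C$ has a mean initial velocity, then $N_e(\tau_0)=0$ if and only if $C$ is straight for all $\tau\leq\tau_0$.}

ii) \emph{There is a constant $G_D>0$, depending only on $D$, such that for every curve which is straight outside a finite interval, and in every inertial frame,}
\begin{equation}
E_e\geq G_D\int\kappa^{D-2}\,dt_U .
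\label{eint}
\end{equation}

iii) \emph{The ratio $N_e/\kappa^{D-2}$ at a given instant can be arbitrarily small, even for rectilinear motions starting from rest.}

The first is proved in Appendix B and the other two in Appendix C. The first says more than that a tail exists: once such a charge has been accelerated, its flux is strictly positive at every later instant, however it is steered. The third shows that (\ref{eint}) cannot be made instantaneous. For even $D$, (\ref{eint}) follows from (\ref{eb}), so it holds in every dimension $D\geq4$.

\section{Conclusion}

We have examined how little a point charge can radiate at a given acceleration. In even dimensions the highest multipole of the amplitude is fixed by the acceleration alone. This gave lower bounds of order $\kappa^{D-2}$, with optimal constants for electric charges and for variable scalar charges. In odd dimensions we have shown that the electromagnetic bound survives only for the total energy, and that zero flux at one instant forces uniform motion in the whole past.

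Some questions remain. The constants $G_D$ for odd $D$ come from a compactness argument and are not explicit. We have not determined the best constants for a constant scalar charge, and we do not know whether the assumption of a mean initial velocity can be removed. The case $D=3$ is not covered.

\section*{Appendix A: Estimates on the Sphere}

In this Appendix $m$ is an integer. Among monic polynomials $q$ of degree $d$, the integral $\int_{-1}^1q^2(1-u)^\alpha(1+u)^{\alpha'}du$ is least for the monic Jacobi polynomial. The minimum is \cite{sz}
\begin{equation}
h_d^{(\alpha,\alpha')}=\frac{2^{2d+\alpha+\alpha'+1}\,d!\,(d+\alpha)!\,(d+\alpha')!\,(d+\alpha+\alpha')!}
{(2d+\alpha+\alpha')!\,(2d+\alpha+\alpha'+1)!}.
\label{h}
\end{equation}
In particular
\begin{equation}
\frac{h_d^{(\alpha,\alpha+1)}}{h_d^{(\alpha,\alpha)}}=\frac{d+2\alpha+1}{2d+2\alpha+1}.
\label{ratio}
\end{equation}
Fix a unit vector $\be$, take it as the first axis, and write $\bn=(u,\bn_\perp)$. Then $d\Omega=(1-u^2)^{m-1}du\,d\Omega_{2m-1}$, and $S^{2m-1}$ has area $2\pi^m/(m-1)!$. Taking $\be$ along $\ba$ gives
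\[
\|Y\|^2=[(2m-1)!!]^2\kappa^{2m}\,\frac{2\pi^m}{(m-1)!}\,h_m^{(m-1,m-1)} .
\]
With $(2n)!=2^nn!(2n-1)!!$ this reduces to (\ref{K}).

Now let $\be$ be arbitrary. We use the standard decomposition $H_m=\bigoplus_{j=0}^mH_{m,j}$. The space $H_{m,j}$ consists of the products $\varphi_j(\bn_\perp)P^{(\alpha,\alpha)}_{m-j}(u)$, where $\alpha=m-1+j$ and $\varphi_j$ is a homogeneous harmonic polynomial of degree $j$. Let $F$ be a polynomial of degree at most $m$, and let $F_j$ be its component in $H_{m,j}$. Then
\begin{equation}
\int(1+u)F^2\,d\Omega\ \geq\ \sum_{j=0}^m\frac{3m-1+j}{4m-1}\,\|F_j\|^2 .
\label{lem}
\end{equation}
To prove this, write $F=\sum\varphi_{j\nu}(\bn_\perp)q_{j\nu}(u)$ on the sphere, with the $\varphi_{j\nu}$ orthonormal on $S^{2m-1}$ and $\deg q_{j\nu}\leq m-j$. Let $c_{j\nu}$ be the coefficient of $u^{m-j}$ in $q_{j\nu}$. Then $\|F_j\|^2=\sum_\nu c_{j\nu}^2h_{m-j}^{(\alpha,\alpha)}$. The left side of (\ref{lem}) is
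\[
\sum_{j,\nu}\int_{-1}^1q_{j\nu}^2\,(1+u)(1-u^2)^\alpha du\ \geq\ \sum_{j,\nu}c_{j\nu}^2\,h_{m-j}^{(\alpha,\alpha+1)},
\]
and (\ref{ratio}) gives the claim.

For the electromagnetic field we also need that, for $m\geq2$ and any $Y\in H_m$,
\begin{equation}
Q(Y)\equiv\sum_{p<q}\sum_{j}j\,\|(L_{pq}Y)_j\|^2\ \geq\ \Lambda\|Y\|^2 .
\label{Q}
\end{equation}
The form $Q$ is invariant under the rotations fixing $\be$. The $H_{m,j}$ are inequivalent irreducible representations of this group, so we may assume $Y\in H_{m,j}$ and $\|Y\|=1$. Put $w_i=\sum_{p<q}\|(L_{pq}Y)_i\|^2$. Then $\sum w_i=\Lambda$ and $Q=\sum iw_i$. The generators with $p,q>1$ preserve $j$, while $L_{1q}$ changes it by $\pm1$.

If $j\geq2$, then $w_0=0$. If $j=0$, the generators with $p,q>1$ annihilate $Y$, and again $w_0=0$. In both cases (\ref{Q}) follows.

If $j=1$, the Casimir operator of $SO(2m)$ gives $w_1=2m-1$. Let $Y_0$ be a unit vector spanning $H_{m,0}$. The $2m$ functions $L_{1q}Y_0$ form an orthogonal basis of $H_{m,1}$, each of squared norm $\Lambda/2m$. Hence $w_0=\sum_q\langle Y,L_{1q}Y_0\rangle^2=\Lambda/2m$, and
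\[
Q-\Lambda=w_2-w_0=\Lambda-(2m-1)-\frac{\Lambda}{m}=3m^2-6m+2>0 .
\]

\section*{Appendix B: Vanishing of the Flux in Odd Dimensions}

Here $m\geq\frac32$ is a half-integer. If $C$ is straight up to $\tau_0$, then $f=dz/ds$ is constant there and $N_e(\tau_0)=0$. For the converse we treat the two fields together. We first turn zero flux into the vanishing of harmonic moments, and then use a classical argument of potential theory, of the type used in Runge's theorem.

Suppose $N(\tau_0)=0$. Work in the rest frame at $\tau_0$, with an arbitrary direction as the first axis, and put $Z^\pm=Z^0\pm Z^1$. For $b\in\mathbb R^{2m}$ take the null vector $\lambda=(1+\frac14|b|^2,\,1-\frac14|b|^2,\,b)$. Then
\[
-\lambda\cdot Z=Z^--b\cdot Z_\perp+\tfrac14|b|^2Z^+ .
\]
Define
\[
F(b,\varepsilon)=\int\rho\;\chi^{-m-1}(Z^--b\cdot Z_\perp+\varepsilon Z^+)\,d\tau ,
\]
where $\rho=|c|$ for the scalar field and $\rho=\dot z^0-\dot z^1$ for the vector field. In both cases $\rho$ is smooth, bounded in the past and positive. The function $F$ is smooth near the origin, because the argument of $\chi$ has a simple zero at $\tau_0$ and the tail of every derivative is $O((\tau_0-\tau)^{-m-1})$.

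In the scalar case $F(b,\frac14|b|^2)=\pm\xi=0$. In the vector case $\xi^\mu=\xi^0\lambda^\mu/\lambda^0$, so that
\[
F(b,\tfrac14|b|^2)=\xi^0-\xi^1=|b|^2\,\frac{\xi^0}{2\lambda^0}.
\]
In either case $F(b,0)$ is $|b|^2$ times a smooth function. If $\varphi$ is a homogeneous harmonic polynomial of degree $l$, the operator $\varphi(\partial_b)$ at $b=0$ annihilates every such product. Thus $\int\rho\,\varphi(Z_\perp)\chi^{-m-1-l}(Z^-)\,d\tau=0$.

Since $Z_\perp=O((\tau_0-\tau)^2)$, this is an ordinary convergent integral when $l>m$. Its prefactor $1/\Gamma(-m-l)$ is nonzero because $D$ is odd. Therefore
\begin{equation}
\int_{-\infty}^{\tau_0}\varphi(y(\tau))\,d\mu(\tau)=0\quad(l>m),\qquad
y=\frac{Z_\perp}{Z^-},\qquad d\mu=\frac{\rho\,d\tau}{(Z^-)^{m+1}} .
\label{mom}
\end{equation}
The measure $\mu$ is positive, and finite away from $\tau_0$. The curve $y(\tau)$ in $\mathbb R^{2m}$ is smooth and is $O(\tau_0-\tau)$ near $\tau_0$. It has a limit as $\tau\to-\infty$, since $C$ has a mean initial velocity.

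Its closure $\Gamma$ is therefore compact, and consists of countably many smooth arcs and their limit points $0$ and $y(-\infty)$. In particular $\Gamma$ has no interior. Since $2m\geq3$, almost every ray from a point outside $\Gamma$ misses $\Gamma$, so the complement of $\Gamma$ is connected.

Expand the Newtonian kernel as $|p-y|^{2-2m}=\sum_l\varphi_l(p,y)$ for $|y|<|p|$. Each $\varphi_l$ is a homogeneous harmonic polynomial of degree $l$ in $y$, and is harmonic in $p\neq0$. Put
\[
V(p)=\int\Big[\,|p-y|^{2-2m}-\sum_{l<m}\varphi_l(p,y)\Big]\,d\mu .
\]
As $y\to0$ the bracket is $O(|y|^{m+1/2})$, locally uniformly in $p\neq0$. The integral thus converges and is harmonic outside $\Gamma$. By (\ref{mom}) it vanishes for large $|p|$. By analyticity it vanishes everywhere outside $\Gamma$.

Suppose that $p_1=y(\tau_1)\neq0$ for some $\tau_1<\tau_0$, and let $p\to p_1$ from outside $\Gamma$. A short interval ending at $\tau_0$ gives a bounded contribution to $V(p)$. On the rest of the curve $\mu$ is finite, so the subtracted terms are also bounded. Fatou's lemma then shows that $|p_1-y(\tau)|^{2-2m}$ is integrable near $\tau_1$. This is false, since $|p_1-y(\tau)|\leq{\rm const}\,|\tau-\tau_1|$ and $2m-2\geq1$.

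Hence $Z_\perp=0$ for all $\tau\leq\tau_0$. The first axis was arbitrary, so $\bx(t)=0$ for all $t\leq0$.

\section*{Appendix C: The Total Energy in Odd Dimensions}

Write $m=k+\frac12$ with $k\geq1$. We prove (\ref{sint}), with $c=1$, and (\ref{eint}) together. The letters $A$, $A'$ denote positive constants depending only on $D$, which may change from line to line.

The integral over the sphere of a function homogeneous of degree $-2m$ in $\lambda$ does not depend on the frame used to normalize $\lambda$. So in any fixed frame $\dot P^\mu=\int\lambda^\mu(-\lambda\cdot\dot z)\,\xi^2d\Omega$, and
\[
E=\int d\Omega\,(-\lambda\cdot U)\int\xi^2\,ds .
\]
The function $g=\partial_s^kf$ is smooth and has compact support, and $\xi=\partial_s^{1/2}g$. Plancherel's theorem gives $2\pi\int\xi^2ds=e_C(\lambda)$, where for any arc $I$ of $C$ we define
\[
e_I(\lambda)=\iint_{I\times I}\frac{(g(s)-g(s'))^2}{(s-s')^2}\,ds\,ds' .
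\]
In the vector case $g$ is orthogonal to $\lambda$, so only its spatial part orthogonal to $\bn$ contributes. We may thus replace $f$ by $f=\bx'_\perp/(1-\bn\cdot\bx')$, with $\bx_\perp$ the part of $\bx$ orthogonal to $\bn$.

Consider an arc $I$ together with a frame $(t,\bx)$ in which $|\bx'|\leq\frac12$ on $I$. Let $\ell$ be its duration in that frame, and write $U=\gamma_I(1,-\bb)$ there. Put
\[
\mathcal E(I)=\int(1+\bb\cdot\bn)\,e_I\,d\Omega .
\]
The product $(-\lambda\cdot U)e_I$ also has degree $-2m$. So for non-overlapping arcs, each in its own frame,
\begin{equation}
2\pi E\geq\sum_I\gamma_I\,\mathcal E(I).
\label{sum}
\end{equation}

\medskip\noindent\emph{An upper bound for the acceleration.} We claim that
\begin{equation}
\int_I\kappa^{2m}dt\leq A\,\big(\ell^{1-2m}+\mathcal E(I)\big).
\label{up}
\end{equation}
By scaling we may take $\ell=1$. Then $|f|\leq2$, and $s$ ranges over an interval of length between $\frac12$ and $\frac32$. On such an interval the fractional Gagliardo-Nirenberg inequality holds in the form
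\[
\|\partial_sf\|_{L^{2m}}^{2m}\leq A\,\|f\|_{L^\infty}^{2m-2}\,\|f\|_{W^{m,2}}^2 .
\]
This is the case $(s_1,p_1)=(0,\infty)$, $(s_2,p_2)=(m,2)$ of the main theorem of \cite{bm}, whose exceptional cases all have $p_2=1$. The squared norm in $W^{m,2}$ is equivalent to $\|f\|_{L^2}^2+e_I$. Hence $\int|\partial_sf|^{2m}ds\leq A(1+e_I)$.

At each point $\partial_sf$ is linear in $\bx''$. If $\bx''\neq0$ it does not vanish for all $\bn$, as one sees in the rest frame. Compactness of the set $|\bb|\leq1$, $|\bx'|\leq\frac12$, $|\bx''|=1$ then gives
\[
\int(1+\bb\cdot\bn)\,|\partial_sf|^{2m}d\Omega\geq A'\kappa^{2m}.
\]
Integrating over $I$ and using $ds\geq\frac12dt$, we obtain (\ref{up}).

\medskip\noindent\emph{A lower bound for the energy.} If moreover $\bx'=0$ at the beginning of $I$ and $|\bx'|=\frac12$ at its end, then
\begin{equation}
\mathcal E(I)\geq A'\ell^{1-2m}.
\label{low}
\end{equation}
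Suppose not. After scaling there are such arcs $\bx_i(t)$, $0\leq t\leq1$, with $\bx_i(0)=0$, and observers $\bb_i$, for which $\mathcal E\to0$. By (\ref{up}) the $\bx_i''$ are bounded in $L^{2m}$. Along a subsequence $\bx_i\to\bx$ in $C^1$, the $\bb_i$ converge, and $e_{I_i}(\bn)\to0$ for almost every $\bn$.

For these $\bn$, $g_i$ minus its mean value tends to zero in $L^2$. So $\partial_s^{k+1}f=0$ for the limit curve, in the sense of distributions. Thus $f$ is a polynomial in $s$ of degree at most $k$, and by continuity this holds for every $\bn$.

We next show that the limit curve is smooth. In the scalar case $d\tau/ds$ is a positive polynomial, so $\lambda\cdot z$ is a smooth function of $\tau$ for every null $\lambda$. In the vector case $w\cdot z$ is a polynomial in $\lambda\cdot z$ whenever $w\cdot\lambda=0$, and this property holds in every frame. Go to the rest frame at an interior point, placed at the origin, and choose $\bn_r$ orthogonal to the $r$-th axis. Then $x^r=q_r(t-\bn_r\cdot\bx)$ for polynomials $q_r$ with $q_r'(0)=0$. The implicit function theorem shows that $\bx$ is smooth near that point.

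We may now apply (\ref{poly}) with $j=k+1$ at any interior point. The polynomial $\partial_s^{k+1}f$ in the scalar case, or $\bn\wedge\partial_s^{k+1}\mathbf f$ in the vector case, vanishes on the sphere. As in (\ref{top}) and (\ref{topB}), its part of degree $k+1$ is a nonzero multiple of $(\bn\cdot\ba)^{k+1}$ or of $(\bn\cdot\ba)^k\,\bn\wedge\ba$. Such a product of real linear forms is divisible by $|\bn|^2$ only if $\ba=0$. The limit curve is therefore straight. This contradicts $\bx'(0)=0$, $|\bx'(1)|=\frac12$, and proves (\ref{low}).

\medskip\noindent\emph{Summation over arcs.} Start in the frame of the initial velocity and cut $C$ when the speed first reaches $\frac12$. Pass to the rest frame at the cut, and repeat. There are finitely many cuts, since $\int\kappa\,d\tau$ is finite. On each bounded arc, (\ref{up}) and (\ref{low}) give $\int_I\kappa^{2m}dt\leq A\,\mathcal E(I)$. On an unbounded arc the same follows by applying (\ref{up}) to sub-arcs with $\ell\to\infty$. On every arc $dt_U\leq\frac32\gamma_I\,dt$. Summing and using (\ref{sum}), we obtain (\ref{sint}) and (\ref{eint}).

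\medskip\noindent\emph{Failure of the instantaneous bound.} It remains to prove statement iii) of Section 4. We first construct a smooth function $v(T)$ on $T\geq0$, of compact support and equal to $T$ near $0$, for which the finite part integrals
\[
M_L(v)={\rm f.p.}\int_0^\infty v^L\,T^{-m-1}dT,\qquad L=1,\ldots,k,
\]
all vanish. Let $\psi$ be a smooth cut-off equal to $1$ on $[0,1]$, and let $v=T\psi(T/T_0)+\eta(T)$, with $T_0>2$ and $\eta$ supported in $(1,2)$. Then
\[
M_L(v)=T_0^{\,L-m}M_L(T\psi)+\int_1^2\big[(T+\eta)^L-T^L\big]\,T^{-m-1}dT .
\]
The first term tends to zero as $T_0\to\infty$. The linearizations of the second term at $\eta=0$ are $L\int\eta\,T^{L-m-2}dT$, and these are linearly independent. For large $T_0$ the inverse function theorem therefore gives an $\eta$ with $M_1=\cdots=M_k=0$.

For $t=-T\leq0$ take $\bx=x(t)\be$ with $x=\varepsilon Tv(T/\varepsilon)$, and continue it smoothly to $t>0$. This motion starts from rest, has speed $O(\varepsilon)$, and has $\kappa=2$ at $t=0$. Its amplitude satisfies
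\[
\xi^2=(1-u^2)\,p(u)^2,\qquad p(u)=\int x'\,\chi^{-m-1}(ux-t)\,dt .
\]
An integration by parts shows that $p^{(L-1)}(0)$ is a multiple of $M_L(v)$, so it vanishes for $L=1,\ldots,k$. The next derivative is
\[
p^{(k)}(u)=\int x'x^k\,\chi^{-m-1-k}(ux-t)\,dt .
\]
Its integrand is $O(T^{-1/2})$, uniformly for $|u|\leq1$ and small $\varepsilon$, and is supported in $T\leq{\rm const}\cdot\varepsilon$. Taylor's theorem gives $p=O(\varepsilon^{1/2})$ on $[-1,1]$. Thus $N_e=O(\varepsilon)$ while $\kappa=2$.

\end{document}
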